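\documentclass[prl,twocolumn,aps]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Shorter Exchange-Only Pulse Sequences for Controlled-Phase and Toffoli Gates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a sequence of ten exchange pulses that leaves a chosen pair of spins in a singlet if and only if two three-spin qubits are both in the state $|0\rangle$. On a linear array this yields an exact controlled-phase gate of any angle with 21 pulses, compared with 25 previously, and an exact Toffoli gate with at most 58 pulses, compared with the 92 found by numerical optimization. The $n$-qubit Toffoli gate takes at most $30n-32$ pulses and needs no ancillas. When any two spins can be coupled, a second construction gives every controlled-phase gate, up to single-qubit rotations, with 17 pulses instead of 22. We also prove that the twelve non-SWAP pulses of the Fong-Wandzura sequence are the minimum for a five-spin entangling sequence built from leakage-free four-spin blocks. All results are derived analytically and hold for every total spin of the encoded qubits.
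\end{abstract}

\maketitle

The exchange interaction between two spin-$\frac12$ particles can be switched electrically, which makes it a natural tool for quantum logic \cite{loss98}. It is the only tool needed once each qubit is stored in three spins with total spin $\frac12$ \cite{bacon00,kempe01,divincenzo00}.

Universal logic with such qubits has been demonstrated in silicon quantum dots \cite{weinstein23}, and larger arrays are now being operated \cite{hrl26}. We consider the mode of operation used in these experiments, in which a gate is a sequence of pulses and each pulse couples one pair of spins. (Schemes that couple a spin to several neighbors at once \cite{doherty13,heinz24} use a different resource.) A pulse between two qubits generally causes leakage out of the encoded space, and the rest of the sequence must undo it.

The cost of a sequence is commonly measured in two ways. One is the number of nearest-neighbor pulses on a linear array. The other is the number of nontrivial pulses, meaning those other than SWAP, which is the relevant count when any two spins can be coupled. Apart from single-qubit rotations, the CNOT sequence of Fong and Wandzura \cite{fong11} has 18 pulses, 12 of them nontrivial, and it has been adapted to many geometries \cite{setiawan14,chadwick25}. Zeuch and Bonesteel derived it from a four-spin operation that is applied three times \cite{zeuch16}. Their derivation gives entangling gates of the CNOT class only. For controlled-phase gates of arbitrary angle they later reduced the cost from 39 pulses \cite{zeuch14} to 25 nearest-neighbor pulses or, with a second sequence, 22 nontrivial pulses \cite{zeuch20}. For three qubits the shortest sequences we know of are numerical. Wu \emph{et al.}\ \cite{wu25} obtained a Toffoli gate with 92 pulses in 50 time steps, where a direct decomposition uses 216 pulses.

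In this Letter we improve on these controlled-phase and three-qubit sequences (see Table \ref{counts}) and extend the analytic approach to any number of qubits. The main ingredient is a five-spin operation $W$ that records the logical AND of two singlet conditions in the total spin of a single pair. It uses the noncomputational state of a qubit as workspace, an idea familiar from Toffoli gates for multilevel systems \cite{ralph07,chu23}. We then give a short derivation of the four-spin operation of Ref.~\cite{zeuch16} and use it for a 17-pulse controlled-phase gate and for the Toffoli gate. We end with a lower bound which the Fong-Wandzura sequence attains.

\begin{table}[b]
\caption{Pulse counts. The controlled-phase entries exclude single-qubit rotations and the other entries include them.}
\label{counts}
\begin{ruledtabular}
\begin{tabular}{llcc}
Gate & Pulses counted & Earlier & Here\\
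\hline
Any controlled phase & linear array & 25 \cite{zeuch20} & 21\\
Any controlled phase & nontrivial & 22 \cite{zeuch20} & 17\\
Toffoli & linear array & 92 \cite{wu25} & 58\\
Fredkin & linear array & 172 \cite{wu25} & 114\\
$n$-qubit Toffoli & linear array & & $30n-32$
\end{tabular}
\end{ruledtabular}
\end{table}

As in Refs.~\cite{zeuch14,zeuch16}, we write $\bullet$ for a spin-$\frac12$ particle and label groups of spins by their total spin. Two qubits in the state $|ab\rangle$ are written
\begin{equation}
(\bullet(\bullet\bullet)_a)_{1/2}\,(\bullet(\bullet\bullet)_b)_{1/2},\qquad a,b=0,1.
\label{encoding}
\end{equation}
We number these spins $0,\dots,5$ from the left and let $c$ denote the total spin of spins 3, 4 and 5. The second qubit has leaked if $c=\frac32$.

Let $\Pi_{ij}$ project spins $i$ and $j$ onto their singlet, so that $P_{ij}=1-2\Pi_{ij}$ interchanges them. With a convenient choice of overall phase, a pulse of duration $t$ is
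\begin{equation}
U_{ij}(t)=1+(e^{i\pi t}-1)\Pi_{ij}.
\label{pulse}
\end{equation}
Durations are taken modulo 2, and $U_{ij}(1)=P_{ij}$ is a SWAP. Operator products act from right to left. When listing nearest-neighbor pulses we abbreviate $U_{j,j+1}(t)$ as $j_t$ and write the list in time order, from left to right.

Since pulses commute with rotations, their action on a spin multiplet is fixed by their action on any one of its states, and we count each multiplet as one state. For $N$ spins let $(z_1,\dots,z_N)$ be the state in which $z_j$ is the amplitude for spin $j$ to point down while all others point up. This state has total spin $N/2-1$ if its entries sum to zero. A group of spins has its largest possible total spin exactly when its entries are equal. By (\ref{pulse}), the pulse $U_{ij}(t)$ preserves $z_i+z_j$ and multiplies $z_i-z_j$ by $e^{i\pi t}$.

Our first building block is the three-pulse sequence called $U_3$ by Zeuch, Cipri and Bonesteel \cite{zeuch14}, which we write as
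\begin{equation}
L(\lambda)=U_{34}(t)\,U_{45}(\bar t)\,U_{34}(t).
\label{L}
\end{equation}
With $\mu=e^{i\pi t}$, its parameters are related by
\begin{equation}
\lambda=\mu\,\frac{1+3\mu}{3+\mu},\qquad e^{i\pi\bar t}=-\frac{\lambda}{\mu}.
\label{lambda}
\end{equation}
Any phase $\lambda=e^{i\chi}$ can be obtained, since (\ref{lambda}) is solved by
\begin{equation}
\pi t=\frac\chi2+\eta,\quad \pi\bar t=\pi+\frac\chi2-\eta,\quad \sin\eta=\frac13\sin\frac\chi2 .
\label{durations}
\end{equation}
To see what $L$ does, start from the state $(2,-1,-1)$ of spins 3, 4 and 5, which has $b=1$ and $c=\frac12$. The first pulse takes it to $w(\mu)=\frac12(1+3\mu,1-3\mu,-2)$, the second takes this to $\lambda w(\mu^*)$, and the third gives $\lambda(2,-1,-1)$. The $c=\frac32$ state is unchanged. By unitarity the remaining state, with $b=0$, only acquires a phase. Thus $L$ conserves $b$ and is proportional to the identity when $b=0$. When $b=1$, so that $z_4=z_5$, it acts as
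\begin{equation}
z_3+2z_4\to z_3+2z_4,\qquad z_3-z_4\to\lambda(z_3-z_4).
\label{rule}
\end{equation}

We now look for a sequence $W$ on spins $1,\dots,5$ such that
\begin{equation}
\Pi_{23}\,W=W\,\Pi_{12}\Pi_{45}\qquad\text{on all states with } c=\tfrac12.
\label{and}
\end{equation}
In words, spins 2 and 3 should end in a singlet if $a=b=0$ and in a triplet otherwise. We allow $W$ to cause leakage, because it will later be undone. We build it from $U_{12}$, $U_{23}$ and $L$, all of which conserve $b$, so the cases $b=0$ and $b=1$ can be treated separately.

For $b=1$, consider spins $2,\dots,5$ and call their total spin $d$. There is one state with $d=0$, for which $c=\frac12$, and one with $d=2$, for which $c=\frac32$. The $d=1$ sector is spanned by
\begin{equation}
k=(0,2,-1,-1),\qquad \ell=(3,-1,-1,-1),
\end{equation}
which have $c=\frac12$ and $c=\frac32$, respectively. The state $\ell$ is initially unoccupied, and it is the only one we need to follow.

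The first part of $W$ is
\begin{equation}
E=U_{23}(\tfrac12)\,L(i\kappa)\,U_{23}(\tfrac12),\qquad \kappa=\frac{1+2i}{1-2i}.
\label{E}
\end{equation}
Using (\ref{rule}), its three factors act in turn as
\begin{align}
\ell&\to(1+2i,\,1-2i,\,-1,\,-1)\nonumber\\
&\to\kappa\,(1-2i,\,1+2i,\,-1,\,-1)\to\kappa\,\ell .
\end{align}
Because $\ell$ is an eigenstate, so is $k$. Hence $E$ conserves $c$ when $b=1$. When $b=0$ the two outer pulses in (\ref{E}) combine, and $E$ is proportional to $P_{23}$.

The last part of $W$ is
\begin{equation}
Y=L(\omega^*)\,U_{23}(t_2),\qquad \omega=e^{i\pi t_2}=\frac{1+i\sqrt{15}}{4}.
\label{Y}
\end{equation}
Since $\omega+\omega^*=\frac12$, we have $\omega^*(2-2\omega)=-(1+2\omega)$, and so the two factors of $Y$ give
\begin{align}
\ell&\to(1+2\omega,\,1-2\omega,\,-1,\,-1)\nonumber\\
&\to(1+2\omega)\,(1,-1,0,0).
\end{align}
The result is $((\bullet\bullet)_0(\bullet\bullet)_1)_1$. By unitarity $Y$ takes $k$ to the orthogonal state $((\bullet\bullet)_1(\bullet\bullet)_1)_1$. The $d=0$ state is $((\bullet\bullet)_1(\bullet\bullet)_1)_0$ and can only acquire a phase. Therefore $Y$ leaves spins 2 and 3 in a triplet for every input with $b=1$ and $c=\frac12$. When $b=0$, $Y$ is proportional to $U_{23}(t_2)$.

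It follows that
\begin{equation}
W=Y\,P_{12}\,E
\end{equation}
satisfies (\ref{and}). If $b=1$, then $c$ is still $\frac12$ after $E$ and $P_{12}$, so $Y$ produces a triplet and both sides of (\ref{and}) vanish. If $b=0$, then $W\propto U_{23}(t_2)P_{12}P_{23}$. The two SWAPs move the pair $(1,2)$ to the sites $(2,3)$ and the final pulse conserves its total spin, so $\Pi_{23}W=W\Pi_{12}$.

Written out, $W$ consists of ten nearest-neighbor pulses, nine of them nontrivial,
\begin{equation}
W:\ \ 2_{1/2}\;3_{3/2}\;4_{t_1}\;3_{3/2}\;2_{1/2}\;1_1\;2_{t_2}\;3_{t_3}\;4_{\bar t_3}\;3_{t_3}.
\label{Wlist}
\end{equation}
Here we have used the solution $\mu=-i$ of (\ref{lambda}) for $L(i\kappa)$, and (\ref{durations}) for $L(\omega^*)$. With $\delta=\frac1\pi\arcsin(1/\sqrt{24})$, the durations are
\begin{align}
t_1&=\tfrac1\pi\arccos(-\tfrac35)\approx0.70483,\nonumber\\
t_2&=\tfrac1\pi\arccos\tfrac14\approx0.41957,\nonumber\\
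t_3&=2-\tfrac12t_2-\delta\approx1.72478,\nonumber\\
\bar t_3&=1-\tfrac12t_2+\delta\approx0.85565.
\end{align}
The sequence for $W^{-1}$ is obtained by reversing the list and replacing each $t$ by $2-t$.

Equations (\ref{pulse}) and (\ref{and}) now give, on the encoded space,
\begin{equation}
W^{-1}U_{23}(t)\,W=1+(e^{i\pi t}-1)\,\Pi_{12}\Pi_{45}.
\label{cphase}
\end{equation}
This 21-pulse sequence is the leakage-free gate $\textnormal{diag}(e^{i\phi},1,1,1)$ in the basis $ab=\{00,01,10,11\}$, with $\phi=\pi t$. Only the central pulse depends on $\phi$. Because (\ref{cphase}) is an operator identity, the gate does not depend on the total spin of the two qubits. The single-qubit pulses $U_{12}(-t)$ and $U_{45}(-t)$ convert it to the standard form $\textnormal{diag}(1,1,1,e^{i\phi})$, up to an overall phase.

Our remaining sequences use the four-spin operation $R$ of Ref.~\cite{zeuch16}, also known as a quasi-Fredkin gate \cite{weinstein23}. Up to single-qubit rotations it can be derived as follows. Let $p$, $q$ and $g$ be the spins of one qubit and let $x$ be any other spin. For each way of splitting these four spins into two pairs, apply a $\sqrt{\text{SWAP}}$ to both pairs,
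\begin{align}
K_p&=U_{xp}(\tfrac12)\,U_{gq}(\tfrac12),\nonumber\\
K_g&=U_{xg}(\tfrac12)\,U_{pq}(\tfrac12),\nonumber\\
K_q&=U_{xq}(\tfrac12)\,U_{gp}(\tfrac12),
\label{K}
\end{align}
and set $R_x=-K_qK_gK_p$.

Since the qubit has spin $\frac12$, the total spin $d$ of the four spins is 0 or 1. The $d=1$ sector is spanned by $(1,1,-1,-1)$, $(1,-1,1,-1)$ and $(1,-1,-1,1)$. Each of these states is left unchanged by one of the operations (\ref{K}) and is multiplied by $i$ by each of the other two. Thus $R_x=1$ for $d=1$. For $d=0$, complementary pairs have equal total spin, so the two pulses in each line of (\ref{K}) add up to a SWAP. In this sector $R_x=-P_{gp}P_{pq}P_{gq}=-P_{pq}$.

Following Ref.~\cite{zeuch16}, we regard the total spin of the qubit as an effective spin-$\frac12$ particle $\bigstar$. The interchange $P_{x\bigstar}$ equals $-1$ for $d=0$ and $+1$ for $d=1$, so
\begin{equation}
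R_x=\Pi_{pq}+(1-\Pi_{pq})\,P_{x\bigstar}.
\label{R}
\end{equation}
That is, $R_x$ interchanges $x$ and $\bigstar$ when $p$ and $q$ form a triplet, and does nothing otherwise. The inverse sequence $R_x^{-1}$ has the same effect.

Now take $(p,q,g)=(3,4,5)$ and consider the six-spin sequence
\begin{equation}
Q(t)=R_2^{-1}R_1\,U_{01}(t)\,R_1^{-1}R_2 .
\label{Q}
\end{equation}
Conjugating $U_{01}$ first by $P_{1\bigstar}$ and then by $P_{2\bigstar}$ turns it into $U_{02}$, so (\ref{R}) gives
\begin{equation}
Q(t)=\Pi_{pq}\,U_{01}(t)+(1-\Pi_{pq})\,U_{02}(t).
\end{equation}
The second qubit thus selects which pair of spins in the first qubit is pulsed, and there is no leakage. Up to a single-qubit pulse, $Q$ is the controlled version of $U_{01}(-t)U_{02}(t)$. The two singlet states of the first qubit involved here have squared overlap $\frac14$. This rotation therefore has determinant 1 and trace $2-3\sin^2(\pi t/2)$. Writing its eigenvalues as $e^{\pm i\phi/2}$, we find that $Q$ is locally equivalent to a controlled-phase gate with
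\begin{equation}
\sin\frac\phi4=\frac{\sqrt3}{2}\sin\frac{\pi t}{2}.
\end{equation}
As $t$ runs from 0 to 1, $\phi$ runs from 0 to $4\pi/3$. Since the angles $\phi$ and $2\pi-\phi$ give locally equivalent gates, every controlled-phase gate is obtained.

As written, (\ref{Q}) has 25 pulses. At each of the two junctions between $R_2^{\pm1}$ and $R_1^{\mp1}$, two pulses on the pair $gp$ cancel. The two pulses on $gq$ on either side of $U_{01}$ cancel as well. The pulses on $gq$ at the two ends are single-qubit rotations. This leaves 17 pulses, namely sixteen of duration $\frac12$ or $\frac32$ and one of duration $t$.

Three applications of (\ref{R}) give the Fong-Wandzura gate \cite{zeuch16}. Since $P_{2\bigstar}P_{1\bigstar}P_{2\bigstar}=P_{12}$, it takes the form
\begin{equation}
F=R_2R_1^{-1}R_2=1-2\,\Pi_{12}(1-\Pi_{34}),
\label{F}
\end{equation}
valid for any state of spins 1 and 2. Table \ref{Ftable} gives a nearest-neighbor sequence for $F$, after the same cancellations at the two junctions. It has an 18-pulse core and three single-qubit pulses.

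\begin{table}
\caption{Sequence for $F$, up to an overall sign. The spins on sites $1,\dots,5$ are initially named $y,x,p,q,g$. A pulse that interchanges two names is to be read as a pulse of duration $t-1$ followed by a SWAP. Read in this way, the list is $R_x$, $R_y^{-1}$, $R_x$ with the canceling pulses omitted.}
\label{Ftable}
\begin{ruledtabular}
\begin{tabular}{clc}
Step & Pulses & Order afterwards\\
\hline
single-qubit & $4_{1/2}$ & $y\,x\,p\,q\,g$\\
1 & $2_{3/2}$ & $y\,p\,x\,q\,g$\\
2 & $3_1$ & $y\,p\,q\,x\,g$\\
3 & $2_{1/2}\ \,4_{1/2}$ & $y\,p\,q\,x\,g$\\
4 & $1_1\ \,3_{1/2}$ & $p\,y\,q\,x\,g$\\
5 & $2_{1/2}\ \,4_1$ & $p\,q\,y\,g\,x$\\
6 & $1_{1/2}\ \,3_{3/2}$ & $q\,p\,y\,g\,x$\\
7 & $2_{1/2}\ \,4_1$ & $q\,y\,p\,x\,g$\\
8 & $1_1\ \,3_{1/2}$ & $y\,q\,p\,x\,g$\\
9 & $2_{1/2}\ \,4_{1/2}$ & $y\,q\,p\,x\,g$\\
10 & $3_1$ & $y\,q\,x\,p\,g$\\
11 & $2_{3/2}$ & $y\,x\,q\,p\,g$\\
single-qubit & $4_{1/2}$, then $3_1$ & $y\,x\,p\,q\,g$
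\end{tabular}
\end{ruledtabular}
\end{table}

We turn to gates on more than two qubits. The derivation of (\ref{and}) made no assumption about spins 1 and 2, so this pair can itself be the output of an earlier $W$. To pass the output along a linear array, follow $W$ by the SWAPs $3_1\,4_1\,2_1\,3_1$, which move the pair $(2,3)$ to the sites $(4,5)$. The first of these merges with the last pulse of (\ref{Wlist}), and the next two can be applied together. The resulting sequence $\widetilde W$ has 13 pulses in 12 time steps, and for $c=\frac12$ it satisfies
\begin{equation}
\Pi_{45}\,\widetilde W=\widetilde W\,\Pi_{12}\Pi_{45}.
\label{pass}
\end{equation}

Place qubit $j$ on the sites $3j-2$, $3j-1$ and $3j$, and write $\Pi^{(j)}=\Pi_{3j-1,3j}$. Let $\widetilde W_j$ be $\widetilde W$ applied to the sites $3j-4,\dots,3j$, and define $C_m=\widetilde W_m\cdots\widetilde W_2$ with $C_1=1$. Qubit $m$ is not touched by $C_{m-1}$. It therefore still has spin $\frac12$ when $\widetilde W_m$ begins, and $\Pi^{(m)}$ commutes with $C_{m-1}$. Induction on $m$ using (\ref{pass}) then gives, on the encoded space,
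\begin{equation}
\Pi^{(m)}C_m=C_m\,\Pi^{(1)}\Pi^{(2)}\cdots\Pi^{(m)}.
\label{chain}
\end{equation}

For an $n$-qubit gate we apply $C_{n-1}$, then a two-qubit sequence on the last five sites, and then $C_{n-1}^{-1}$. If the central sequence is (\ref{cphase}), then by (\ref{chain}) the result is
\begin{equation}
1+(e^{i\pi t}-1)\,\Pi^{(1)}\cdots\Pi^{(n)}.
\end{equation}
This gate applies an arbitrary phase to $|00\cdots0\rangle$ and has $26(n-2)+21=26n-31$ pulses, of which $18n-17$ are nontrivial. If the central sequence is $F$, the result is
\begin{equation}
1-2\,\Pi^{(1)}\cdots\Pi^{(n-1)}\,(1-\Pi_{3n-2,3n-1}).
\label{reflection}
\end{equation}
This reverses the sign of one product state, and so it is locally equivalent to the $n$-qubit Toffoli gate. Without the three single-qubit pulses of $F$ it has $26n-34$ pulses, of which $18n-24$ are nontrivial. For $n=3$ these numbers are 44 and 30.

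To compare with Ref.~\cite{wu25} we must also count single-qubit pulses. That work orients all qubits alike. Numbering the sites from the appropriate end, each qubit is then $|a\rangle=((\bullet\bullet)_a\bullet)_{1/2}$. Pulses on its first and second pair of spins rotate the Bloch sphere about the corresponding singlet directions $\hat{\mathbf n}_1$ and $\hat{\mathbf n}_2$, which are $120^\circ$ apart. The state $|1\rangle$ points along $-\hat{\mathbf n}_1$. The states $|\pm\rangle=(|0\rangle\pm|1\rangle)/\sqrt2$ are perpendicular to $\hat{\mathbf n}_1$ and lie in the plane of the two axes. The Toffoli gate reverses the sign of the state with $|1\rangle$ on every control and $|-\rangle$ on the target. The state singled out by (\ref{reflection}) points along $\hat{\mathbf n}_2$ on the first $n-1$ qubits and along $-\hat{\mathbf n}_1$ on the last. It is enough to rotate the former state into the latter at the start and to undo these rotations at the end.

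A control on one of the first $n-1$ qubits needs two pulses at each end. Rotating $-\hat{\mathbf n}_1$ about $\hat{\mathbf n}_2$ sweeps its angle with $\hat{\mathbf n}_1$ from $180^\circ$ to $60^\circ$. We stop at $120^\circ$ and rotate about $\hat{\mathbf n}_1$ to reach $\hat{\mathbf n}_2$. A target on one of these qubits needs at most three pulses at each end. A SWAP of the first pair, if required, puts $|-\rangle$ at $30^\circ$ from $\hat{\mathbf n}_2$. Rotation about $\hat{\mathbf n}_2$ then sweeps the angle with $\hat{\mathbf n}_1$ from $90^\circ$ to $150^\circ$, and we finish as before. A control on the last qubit needs no pulses. For a target on the last qubit, we rotate $|-\rangle$ about $\hat{\mathbf n}_1$ until it is $60^\circ$ from $\hat{\mathbf n}_2$, and then about $\hat{\mathbf n}_2$ to reach $-\hat{\mathbf n}_1$. The second rotation merges with the first pulse of Table \ref{Ftable}, so this case adds three pulses in all.

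Wherever the target is placed, the exact $n$-qubit Toffoli gate therefore takes at most
\begin{equation}
(26n-31)+4(n-1)+3=30n-32
\label{total}
\end{equation}
nearest-neighbor pulses. For $n=3$ this is 58 pulses. The single-qubit pulses on the last qubit can run alongside $\widetilde W^{\pm1}$, so at most $3+12+11+12+3=41$ time steps are needed. For $n=2$, (\ref{total}) gives a CNOT with at most 28 pulses. A Fredkin gate that swaps two adjacent qubits is a Toffoli gate between two such CNOTs, and so takes at most 114 pulses. For any $n\ge3$, a circuit of CNOT and single-qubit gates for the $n$-qubit Toffoli gate contains at least $2n$ CNOTs \cite{shende09}. Replacing each of them by a Fong-Wandzura sequence costs at least $36n$ pulses, which exceeds (\ref{total}) before any routing or single-qubit rotations are counted.

Finally, we ask whether constructions of this kind could also shorten the CNOT sequence. Reference \cite{zeuch16} optimized one subsequence within a fixed form for $R$ and a fixed arrangement of three $R$ operations. Here we allow any sequence made of pulses $U_{12}(t)$ and of blocks, where a block is an arbitrary sequence of pulses among spins $2,\dots,5$ whose product conserves $c$. This class contains the sequences of Ref.~\cite{zeuch16}. It also contains (\ref{cphase}), whose blocks are $E$, $Y^{-1}U_{23}(t)Y$ and $E^{-1}$. We show that every leakage-free entangling sequence in the class has at least twelve nontrivial pulses.

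By rotational invariance a block acts for $c=\frac12$ as $G=A+BP_{2\bigstar}$, where $A$ and $B$ are $2\times2$ matrices on the second qubit and $A\pm B$ are unitary. Call the block active if $B\neq0$. We first show that three active blocks are needed. Consider states $(z_0,z_1,z_2,z_\bigstar)$ whose entries are now vectors in the state space of the second qubit. Those for which the first qubit has spin $\frac32$ satisfy $z_0=z_1=z_2$, and by unitarity a leakage-free gate preserves this condition. Since spin 0 is never pulsed, the state $(0,0,0,v)$ must end with $z_1=z_2=0$ for every $v$.

Inactive blocks commute with $U_{12}$ and can be absorbed into other blocks. A sequence with at most two active blocks therefore reduces, apart from $U_{12}$ pulses at its ends, either to a single block $G$ or to $G_2U_{12}(t)G_1$ with $t\neq0$. In the first case $z_2=Bv$, so $B=0$. In the second case
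\begin{equation}
z_1=\tfrac12(1-e^{i\pi t})(A_2+B_2)B_1v,
\end{equation}
so $B_1=0$. Then $A_1$ is unitary and $z_2=B_2A_1v$, so $B_2=0$. In neither case is the gate entangling.

It remains to show that an active block has at least four nontrivial pulses. Take an active block with the smallest number $m$ of them, move all its SWAPs to the end by relabeling spins, and follow the state $(1,0,0,0)$ of spins $2,\dots,5$. This state has $c=\frac32$, so it must end with exactly three equal entries. If $m=0$, the block is a permutation that fixes spin 2 and is inactive. If $m>0$, neither the first nor the last nontrivial pulse acts within the three equal entries, since such a pulse is a single-qubit rotation and could be removed. Nor do two consecutive pulses act on the same pair, since they could be merged.

Up to ordering, the first pulse thus produces $(r_+,r_-,0,0)$ with $r_\pm=\frac12(1\pm e^{i\pi t})$. These two numbers are nonzero and perpendicular in the complex plane, so exactly one pair of entries is equal and $m\ne1$. The same argument run backwards shows that exactly one pair is equal just before the last pulse, and that the last pulse acts on the other pair. For $m=2$ both pulses would then act on the same pair, which is excluded. For $m=3$ the middle pulse cannot act on the two zeros, because it would commute with the first pulse and could be removed. It must act on a zero and, say, $r_+$, replacing them by $\frac12r_+(1\pm e^{i\pi t'})$. These numbers are distinct and have positive projections on $r_+$, so neither equals 0 or $r_-$. No two entries are then equal, a contradiction. Hence $m\ge4$, and three active blocks require twelve nontrivial pulses.

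In summary, ten exchange pulses suffice to record the AND of two three-spin qubits in the total spin of one pair. This gives an arbitrary controlled-phase gate with 21 nearest-neighbor pulses and, by iteration, exact multiply controlled gates whose length grows linearly with the number of qubits. Four copies of the operation underlying the Fong-Wandzura sequence give an arbitrary controlled-phase gate with 17 nontrivial pulses. We have not shown that these counts are minimal. The Fong-Wandzura count of twelve is minimal among five-spin sequences built from leakage-free four-spin blocks, and whether it is minimal among all sequences is not settled here.

\end{document}
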